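# Light and Strange Scalar Form Factors of the Nucleon at Two Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The momentum dependence of the light and strange scalar form factors of the nucleon is derived through fifth order in SU(3) chiral perturbation theory. This is the leading two-loop order, one order beyond existing calculations. The two-loop graphs reduce to the one-loop triangle graph, multiplied by the meson scalar form factors, plus a finite one-dimensional integral. No new contact term appears, and the remainder in the scalar radii is given by complete elliptic integrals. For two flavors the result is elementary, and we obtain the $m_\pi^5$ term of $\Delta\sigma=\sigma(2m_\pi^2)-\sigma(0)$ and the $m_\pi^3$ term of $\sigma'(0)$. The combination $\Delta\sigma-2m_\pi^2\sigma'(0)$ is free of unknown constants at this order and equals $3.2$ MeV. Dispersive analyses give $3.2$–$3.4$ MeV, whereas the SU(3) Nambu–Jona-Lasinio soliton model gives $8.0$ MeV.

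## I. Introduction

Pion–nucleon scattering determines the scalar form factor $\sigma(t)$ at $t=2m_\pi^2$ [1], while the quark content of the nucleon is defined at $t=0$. Gasser, Leutwyler and Sainio [2] showed that the two values differ by about 15 MeV, which lowered the inferred strangeness content considerably.

Kim, Blotz, Schneider and Goeke [3] computed the form factor in the SU(3) Nambu–Jona-Lasinio (NJL) soliton model, to first order in the strange quark mass $m_s$. They found $\sigma(0)=40.80$ MeV, $\Delta\sigma=18.18$ MeV and $\langle r^2\rangle=1.50\ {\rm fm}^2$. They stressed the size of the $m_s$ corrections to the strangeness content, and attributed the large radius to the pion and kaon clouds.

Later dispersive work gave $\Delta\sigma=13.9(3)$ MeV [4] and the slopes $\sigma'(0)=0.27(1)\ {\rm GeV}^{-1}$ and $\sigma_s'(0)=0.3(2)\ {\rm GeV}^{-1}$ [5]; see also Ref. [6]. These numbers refer to the physical quark masses. The quark-mass dependence, which lattice calculations need, comes from chiral perturbation theory.

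In that framework the $t$ dependence is known through $O(p^4)$, for two flavors [7,8] and for three [9]. Two-loop results exist at $t=0$ for two flavors [10–12], most recently in analytic covariant form [12]. The closest work to ours is that of Kaiser [13], who obtained the two-flavor imaginary part at $O(p^5)$ and noted that some of the graphs factorize. To our knowledge the form factor itself has not been given at this order for $t\ne0$, and no two-loop result is available for the $t$ dependence of its strange part.

The aim of this paper is to derive the complete $t$ dependence through $O(p^5)$, for both the light and the strange current and for any octet baryon. This is the first order that contains meson–meson rescattering. It is also the first at which the strange scalar density has its true range $1/(2m_\pi)$. The values at $t=0$ remain inputs.

Section II derives the general formula. Section III gives the radii, the two-flavor closed form and the comparison with earlier results. Section IV contains the conclusions.

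## II. Formalism

We assume isospin symmetry and define

$$
\langle B(p')|O_q|B(p)\rangle=\sigma_q(t)\,\bar u(p')u(p),\qquad O_l=\bar m(\bar uu+\bar dd),\qquad O_s=m_s\bar ss. \tag{1}
$$

The form factors are the linear response to $m_q\to m_q[1+s(\vec x)]$, with $s=e^{i\vec Q\cdot\vec x}$ and $t=-Q^2$. At lowest order the squared meson masses become $m_a^2+\gamma_as$, where

$$
(\gamma_\pi,\gamma_K,\gamma_\eta)=m_\pi^2\left(1,\tfrac12,\tfrac13\right)\ \ (q=l),\qquad
(\gamma_\pi,\gamma_K,\gamma_\eta)=\left(m_K^2-\tfrac12m_\pi^2\right)\left(0,1,\tfrac43\right)\ \ (q=s). \tag{2}
$$

We count $t$, the quark masses and the octet mass splittings as $O(p^2)$. The decuplet is contained in the low-energy constants, and dimensional regularization is used throughout.

A graph with $L$ loops, $N_d^M$ mesonic vertices and $N_d^B$ baryonic vertices of order $d$ has chiral order

$$
2L+1+\sum_d(d-2)N_d^M+\sum_d(d-1)N_d^B.
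$$

Through $O(p^5)$, therefore, two-loop graphs contain only leading vertices and static, degenerate baryons. The only $t$-dependent tree term is $e_qt$, where $e_q/m_q$ is independent of the quark masses.

**One-loop graphs.** A one-loop graph in which $\vec Q$ does not flow through a meson line is independent of $t$ at this order. There are two cases.

- If the source sits on a vertex with meson legs, that vertex has order at most three. The quark mass uses two of these powers, so at most one power of $\vec Q$ remains.
- If the source sits on the baryon line, the graph starts at $O(p^4)$, and one recoil correction is allowed. In the Breit frame the kinetic insertion is $(k^2\pm\vec k\cdot\vec Q)/2M$, since $Q^2/8M$ cancels against the external energy. The vertex correction is also at most linear in $\vec Q$.

Terms linear in $\vec Q$ vanish by rotational invariance and parity.

Two graphs remain, both with the source on the meson line. The first is the triangle $\gamma_a\mathcal T_a(t)$, which we keep covariant. Let $M$ and $M'$ be the external and internal baryon masses, and write the pseudovector coupling as $g_{aB'}/(M+M')$. By the Dirac equation, the graph is the pseudoscalar triangle plus a meson bubble with coefficient $g_{aB'}^2/(M+M')$. Feynman parameters give, with $\bar y=1-y$,

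$$
\begin{aligned}
\mathcal T_a(t)=-\sum_{B'}\frac{g_{aB'}^2}{16\pi^2(M+M')}\int_0^1dy\,\bigg\{&2+\ln\frac{m_a^2-y\bar yt}{M^2}\\
&+\int_0^1dz\,\frac{(M+M')(1-z)(M'-M+zM)}{zM'^2+(1-z)m_a^2-z(1-z)M^2-(1-z)^2y\bar yt}\bigg\}.
\end{aligned}\tag{3}
$$

The constant is chosen so that $\mathcal T_a(0)$ vanishes in the chiral limit, as in Ref. [14]. The remaining analytic part is $O(p^2)$, so in the $t$ dependence it only redefines $e_q$.

The second graph, $\gamma_a\mathcal C_a(t)$, contains the contact part of the elastic meson–baryon amplitude. Only the crossing-even part enters. After subtraction of the pseudovector Born term, its spin-independent amplitude through $O(p^3)$ is $d_{0a}+d_{1a}t+d_{2a}\omega^2$. Here $\omega=(s-u)/4M$, and $d_{0a}$ is linear in the quark masses. The spin-flip term is proportional to $\omega[\gamma\cdot k',\gamma\cdot k]$ and first contributes at $O(p^6)$. Up to terms linear in $t$,

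$$
\mathcal C_a(t)=\frac12\Big[d_{0a}+d_{1a}t+\frac{d_{2a}}3\Big(m_a^2-\frac t4\Big)\Big]J_a(t),\qquad
J_a(t)=-\frac1{16\pi^2}\int_0^1dy\Big[1+\ln\frac{m_a^2-y\bar yt}{\lambda^2}\Big], \tag{4}
$$

where $\lambda$ is the renormalization scale.

**Two-loop graphs.** For a static baryon at the origin, $\sigma_q(t)$ is the energy shift linear in $s$. The Euclidean Lagrangian is

$$
\begin{aligned}
\mathcal L={}&\tfrac12(\partial\phi_a)^2+\tfrac12(m_a^2+\gamma_as)\phi_a^2-\frac{f_{abe}f_{cde}}{6F_0^2}\,\partial\phi_a\!\cdot\!\partial\phi_c\,\phi_b\phi_d+V_4\\
&+\delta^3(\vec x)\,B^\dagger\Big[\partial_\tau+\frac{if_{abc}}{2F_0^2}\phi_a\dot\phi_bT^c+\frac{A^a}{F_0}\,\vec\sigma\cdot\Big(\nabla\phi_a-\frac{f_{abe}f_{cde}}{6F_0^2}\phi_b\phi_d\nabla\phi_c\Big)\Big]B+\dots
\end{aligned}\tag{5}
$$

Here $V_4$ is the non-derivative quartic term and $T^c$ are the flavor generators. The matrix $A^a$ maps the baryon matrix $B$ to the traceless part of $D\{\lambda^a/2,B\}+F[\lambda^a/2,B]$. We call the two baryon interactions the vector and the axial vertex.

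Two facts are used repeatedly.

(a) The contraction $\langle\phi\,\nabla\phi\rangle$ between two points of the baryon line vanishes at $s=0$. It therefore drops out when multiplied by another factor of order $s$.

(b) The traceless part of $\langle\partial_i\phi\,\partial_j\phi\rangle$ is of order $s$ and has spin two. It does not contribute in a spin-$\frac12$ state.

Graphs with one vector vertex and two axial vertices vanish by (a). Graphs with one vector vertex and no axial vertex vanish by time reflection. Three classes remain.

*1. Graphs with a closed meson loop.* Put $z_a(\vec x)=\sum_{bc}f_{abc}^2\langle\phi_b^2(\vec x)\rangle/6F_0^2$. Contracting one pair of fields in Eq. (5) changes the kinetic term and the axial vertex into

$$
\tfrac12(1-2z_a)(\partial\phi_a)^2+\partial z_a\!\cdot\!\phi_a\partial\phi_a+(\text{terms}\propto\phi_a^2),\qquad
(1-z_a)\nabla\phi_a+\tfrac12\phi_a\nabla z_a. \tag{6}
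$$

In terms of $\phi'_a=(1-z_a)\phi_a$, and after a partial integration, the first expression describes a canonically normalized field with a position-dependent mass. The second becomes $\nabla\phi_a'+\frac32\phi_a\nabla z_a$, whose last term drops out by (a).

The mesonic $O(p^4)$ counterterms only add a position-dependent normalization and mass, so the same rescaling removes them. The factor that it leaves on the axial vertex depends on $s$ only through $s(0)$. The same is true of the $O(p^3)$ axial counterterms, again by (a). Such factors renormalize the coupling and add $t$-independent terms.

The squared mass of $\phi_a'$ is now $m_{a,\rm phys}^2+\Gamma_a^q(t)\,s$. Because the field is canonical, $\Gamma_a^q(t)$ is the on-shell one-loop scalar form factor $\langle a|O_q|a\rangle$, which is known [15,16]. This class therefore replaces $\gamma_a\mathcal T_a$ by $\Gamma_a^q\mathcal T_a$, with physical meson masses.

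*2. Graphs with two vector vertices.* Let $\psi_\alpha$ be the real eigenmodes of $-\nabla^2+m_a^2+\gamma_as$, with eigenvalues $\omega_\alpha^2$. Define

$$
u_a(\nu)=\sum_\alpha\frac{\psi_\alpha(0)^2}{\nu^2+\omega_\alpha^2},\qquad h_a(\nu)=\sum_\alpha\frac{[\nabla\psi_\alpha(0)]^2}{\nu^2+\omega_\alpha^2}. \tag{7}
$$

To first order in $s$ these are three-dimensional one-loop integrals. With $\kappa_a=\sqrt{m_a^2+\nu^2}$,

$$
4\pi u_a=-\kappa_a-\gamma_a\Lambda_a,\qquad
4\pi h_a=\kappa_a^3+\gamma_a\Big[\kappa_a+\Big(\kappa_a^2-\frac t2\Big)\Lambda_a\Big], \tag{8}
$$

$$
\Lambda_a=\frac1Q\arctan\frac Q{2\kappa_a}=\int_0^1\frac{2\kappa_a\,dx}{4\kappa_a^2-x^2t}. \tag{9}
$$

The two Wick contractions of the vector vertices are equal after a partial integration in $\tau$. They give

$$
E_V=\frac1{4F_0^4}\sum_{ab}W_{ab}\int\frac{d\nu}{2\pi}\,\nu^2u_au_b,\qquad W_{ab}=\big\langle(f_{abc}T^c)^2\big\rangle_B. \tag{10}
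$$

*3. Graphs with four axial vertices.* The mode $\alpha$ couples to the baryon through $V_\alpha=A^a\vec\sigma\cdot\nabla\psi_\alpha(0)/(F_0\sqrt{2\omega_\alpha})$. The second-order energy is the diagonal matrix $E_2=-\sum_\alpha V_\alpha^2/\omega_\alpha$. Fourth-order perturbation theory gives

$$
E_4=\sum_{\alpha\beta}\bigg[\frac{V_\alpha^2V_\beta^2}{\omega_\alpha^2\omega_\beta}-\frac{V_\alpha V_\beta^2V_\alpha}{\omega_\alpha^2(\omega_\alpha+\omega_\beta)}-\frac{V_\beta V_\alpha V_\beta V_\alpha}{\omega_\alpha\omega_\beta(\omega_\alpha+\omega_\beta)}\bigg].
$$

In the middle term we use

$$
\frac1{\omega_\alpha^2(\omega_\alpha+\omega_\beta)}=\frac1{\omega_\alpha^2\omega_\beta}-\frac1{\omega_\alpha\omega_\beta(\omega_\alpha+\omega_\beta)}.
$$

Symmetrizing in $\alpha$ and $\beta$, we find

$$
E_4=\sum_\beta\frac{V_\beta E_2V_\beta-V_\beta^2E_2}{\omega_\beta^2}+\frac12\sum_{\alpha\beta}\frac{[V_\alpha,V_\beta][V_\beta,V_\alpha]}{\omega_\alpha\omega_\beta(\omega_\alpha+\omega_\beta)}. \tag{11}
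$$

The last denominator is represented by

$$
\int\frac{d\nu}{2\pi}\frac{\nu^2}{(\nu^2+\omega^2)(\nu^2+\omega'^2)}=\frac1{2(\omega+\omega')}.
$$

Using (b) and $\sigma_i\sigma_j\sigma_i\sigma_j=-3$, the second term of Eq. (11) becomes

$$
\frac1{4F_0^4}\sum_{ab}X_{ab}\int\frac{d\nu}{2\pi}\frac{[h_a(\nu)-h_a(0)][h_b(\nu)-h_b(0)]}{\nu^2}, \tag{12}
$$

$$
X_{ab}=\langle A^aA^bA^bA^a+A^bA^aA^aA^b\rangle_B+\tfrac23Z_{ab},\qquad Z_{ab}={\rm Re}\,\langle A^aA^bA^aA^b\rangle_B. \tag{13}
$$

The part of $E_4$ linear in $s$ splits into three pieces.

(i) Varying the modes $\beta$ in the first term of Eq. (11) gives the triangle graph, with $M'-M$ corrected by the difference of the self-energies $E_2$.

(ii) Varying $h_a(0)$ and $h_b(0)$ in Eq. (12) is the same as varying the modes $\alpha$ in $\sum[V_\alpha,V_\beta][V_\beta,V_\alpha]/(\omega_\alpha\omega_\beta^2)$. We add to this the variation of $E_2$ in the first term of Eq. (11). The sum is the variation of the modes $\alpha$ in

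$$
-\sum_\alpha\frac{\{V_\alpha,V^{(1)}_\alpha\}}{\omega_\alpha},\qquad V_\alpha^{(1)}=-\frac12\sum_\beta\frac{[V_\beta,[V_\beta,V_\alpha]]}{\omega_\beta^2}. \tag{14}
$$

The double commutator is the familiar sum of the vertex and wave-function corrections [17]. The vector vertex adds nothing to it, by (a). This piece thus completes the renormalization of $g_{aB'}$ in the triangle. Equations (11) and (14) are operator identities, so the statement holds in any dimension.

(iii) Varying $h_a(\nu)$ and $h_b(\nu)$ in Eq. (12) leaves a genuine two-loop term.

We combine piece (iii) with the variation of Eq. (10), insert Eq. (8), and subtract the value at $t=0$. At large $\nu$ each integrand is then a constant plus $O(\nu^{-2})$. The constants integrate to zero in dimensional regularization. What remains is finite, so the spin algebra may be done in three dimensions.

We arrive at the main result,

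$$
\boxed{\ \sigma_q(t)=\bar\sigma_q+e_qt+\sum_a\Big[\Gamma_a^q(t)\,\mathcal T_a(t)+\gamma_a\,\mathcal C_a(t)\Big]+\mathcal R_q(t)+O(p^6)\ } \tag{15}
$$

where

$$
\mathcal R_q(t)=\frac1{32\pi^3F_0^4}\sum_{ab}\gamma_a\big[W_{ab}S_{ab}(t)+X_{ab}P_{ab}(t)\big], \tag{16}
$$

$$
\begin{aligned}
S_{ab}(t)&=\int_0^\infty d\nu\,\Big\{\nu^2\kappa_b\Big(\Lambda_a-\frac1{2\kappa_a}\Big)-\frac t{24}\Big\},\\
P_{ab}(t)&=\int_0^\infty d\nu\,\Big\{\Big[\Big(\kappa_a^2-\frac t2\Big)\Lambda_a-\frac{\kappa_a}2\Big]\frac{\kappa_b^3-m_b^3}{\nu^2}+\frac{5t}{24}\Big\}.
\end{aligned}\tag{17}
$$

All masses and couplings in $\mathcal T_a$ are the physical ones. The $t$-independent term $\bar\sigma_q$ is fixed by $\sigma_q(0)$. The second form of Eq. (9) continues the result to the Cheng–Dashen point $t=2m_\pi^2$.

**Flavor factors.** Equation (15) holds for every octet baryon, and Table I lists the factors for the nucleon.

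The $W_{ab}$ follow from the nucleon values $\sum_{c=1}^3(T^c)^2=\frac34$, $\sum_{c=4}^7(T^c)^2=\frac32$ and $(T^8)^2=\frac34$. The $Z_{ab}$ follow by applying $A^a$ to the proton matrix.

For the first term of Eq. (13) one needs the weights of the intermediate states $\pi N$, $\eta N$, $K\Sigma$ and $K\Lambda$:

$$
\tfrac34(D+F)^2,\qquad\tfrac1{12}(D-3F)^2,\qquad\tfrac34(D-F)^2,\qquad\tfrac1{12}(D+3F)^2.
$$

Each weight multiplies $\sum_bA^bA^b$ evaluated in the intermediate baryon. For the nucleon this is given by the same weights. For $b\in\pi,K,\eta$ it equals $(\frac13D^2+2F^2,\ D^2+F^2,\ \frac13D^2)$ in the $\Sigma$ and $(D^2,\ \frac13D^2+3F^2,\ \frac13D^2)$ in the $\Lambda$.

**Table I.** Nucleon flavor factors, summed over the members of each meson multiplet. All are symmetric in $a$ and $b$.

| $ab$ | $W$ | $Z$ | $X$ |
|---|---|---|---|
| $\pi\pi$ | $3/2$ | $-\frac3{16}(D+F)^4$ | $(D+F)^4$ |
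| $\pi K$ | $9/8$ | $-\frac14(D^2-F^2)(D^2+3F^2)$ | $\frac1{24}(19D^4+12D^3F+58D^2F^2-36DF^3+75F^4)$ |
| $\pi\eta$ | $0$ | $\frac1{16}(D+F)^2(D-3F)^2$ | $\frac16(D+F)^2(D-3F)^2$ |
| $KK$ | $3$ | $-\frac1{18}D^4-D^2F^2+\frac32F^4$ | $\frac1{27}(41D^4-72D^3F+90D^2F^2+189F^4)$ |
| $K\eta$ | $9/8$ | $-\frac19D^2(D-3F)^2$ | $\frac1{216}(59D^4-84D^3F+234D^2F^2-324DF^3+243F^4)$ |
| $\eta\eta$ | $0$ | $\frac1{144}(D-3F)^4$ | $\frac1{54}(D-3F)^4$ |

The totals are $\sum W=9$ and $\sum X=5D^4+\frac{50}3D^2F^2+21F^4$. The odd powers of $F$ cancel, as they must in an SU(3)-symmetric sum.

## III. Results and Discussion

**Scalar radii.** The radius is $6\sigma_q'(0)/\sigma_q(0)$. Since $\Lambda_a=1/(2\kappa_a)+t/(24\kappa_a^3)+\dots$, the slopes of Eq. (17) reduce to the complete elliptic integrals

$$
K_{ab}=\int_0^\infty\frac{d\nu}{\kappa_a\kappa_b},\qquad
E_{ab}=m_a^2\int_0^\infty\frac{\kappa_b\,d\nu}{\kappa_a^3}=\int_0^{\pi/2}d\theta\,\sqrt{m_a^2\sin^2\theta+m_b^2\cos^2\theta}.
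$$

Partial integration gives the finite-part integrals

$$
\int_0^\infty\frac{\nu^2d\nu}{\kappa_a\kappa_b}=-E_{ab},\qquad
\int_0^\infty\frac{\kappa_b\,d\nu}{\nu^2\kappa_a}=K_{ab}-\frac{E_{ab}}{m_a^2},\qquad
\int_0^\infty\frac{d\nu}{\nu^2\kappa_a}=-\frac1{m_a^2}.
$$

Hence

$$
\mathcal R_q'(0)=\sum_{ab}\frac{\gamma_a}{768\pi^3F_0^4}\bigg\{W_{ab}\big(m_b^2K_{ab}-2E_{ab}\big)-5X_{ab}\bigg[2m_b^2K_{ab}-\Big(1+\frac{m_b^2}{m_a^2}\Big)E_{ab}+\frac{m_b^3}{m_a^2}\bigg]\bigg\}. \tag{18}
$$

**Strangeness.** Through $O(p^4)$ the cut of $\sigma_s$ starts at $4m_K^2$, because $\gamma_\pi=0$. At $O(p^5)$ the term $\Gamma_\pi^s\mathcal T_\pi$ moves the threshold down to $4m_\pi^2$. The one-loop strange form factor of the pion is [16]

$$
\Gamma_\pi^s(t)=\frac{m_K^2-m_\pi^2/2}{F_0^2}\Big[16m_\pi^2(2L_6^r-L_4^r)+8tL_4^r+\frac t2J_K(t)+\frac29m_\pi^2J_\eta(t)\Big]. \tag{19}
$$

For small $t$ and $m_\pi$ it takes the form $\beta_mm_\pi^2+\frac12\beta_Ft$ [18], where $\beta_m=\partial\ln m_\pi^2/\partial\ln m_s$ and $\beta_F=\partial\ln F_\pi^2/\partial\ln m_s$. With the expansion (26) below and $g=g_{\pi N}F_\pi/M$, we find that the strange slope contains a term linear in the pion mass:

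$$
\sigma_s'(0)=\sigma_s'(0)\big|_{m_\pi=0}+\frac{g^2m_\pi}{256\pi F_\pi^2}\,(5\beta_m-18\beta_F)+O(m_\pi^2\ln m_\pi). \tag{20}
$$

No other part of Eq. (15) is linear in $m_\pi$. A three-flavor extrapolation at one loop misses this term.

The corrections from the kaon cloud are large. Take $D=0.8$, $F=0.5$, $F_0=110$ MeV and $(m_\pi,m_K,m_\eta)=(140,495,548)$ MeV. The third-order slope, $5\sum_a\gamma_a\langle A^aA^a\rangle/(192\pi F_0^2m_a)$, is then $0.18\ {\rm GeV}^{-1}$. Equation (18) alone gives $\mathcal R_s'(0)=-0.44\ {\rm GeV}^{-1}$. The agreement of the leading term with the dispersive value $0.3(2)\ {\rm GeV}^{-1}$ is therefore no evidence of convergence. For quantitative use, the three-flavor formula needs kaons lighter than the physical one.

**Two flavors.** The derivation applies unchanged to SU(2), with $W=\frac32$, $X=g^4$ and $\gamma=m^2$, where $m\equiv m_\pi$. With $w^2=m^2-x^2t/4$, Eq. (9) gives

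$$
\kappa\Lambda=\frac12\int_0^1dx\,\Big[1+\frac{x^2t/4}{\nu^2+w^2}\Big].
$$

The integrands in Eq. (17) become rational in $\nu$, except for the part proportional to $m_b^3$. For that part we use $\int_0^\infty\Lambda\,d\nu=4\pi^2J+{\rm const}$ and $\int_0^\infty\Lambda\,d\nu/\nu^2=8\pi^2\,\partial J/\partial m^2$. Powers of $\nu$ integrate to zero, so

$$
S=-\frac{\pi t}{16}\int_0^1x^2w\,dx,\qquad
P=\frac{\pi t^3}{256}\int_0^1\frac{x^4(2-x^2)}{w^3}\,dx-4\pi^2m^3\Big[J+(2m^2-t)\frac{\partial J}{\partial m^2}\Big]_0^t. \tag{21}
$$

Now put $t=4m^2\sin^2\theta$, for which $\bar J\equiv J(t)-J(0)=(1-\theta\cot\theta)/8\pi^2$. Then

$$
S=-\frac{\pi m^3(4\theta-\sin4\theta)}{128\sin\theta}, \tag{22}
$$

$$
P=\frac{\pi m^3}{4\sin\theta}\Big[\tan\theta+\frac{3\theta}8(1+4\cos2\theta)-\frac54\sin2\theta-\frac3{32}\sin4\theta\Big]+m^3\Big[\frac{(2-3\sin^2\theta)\,\theta}{\sin2\theta}-1\Big]. \tag{23}
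$$

The other ingredients are the pion form factor [15] and the contact amplitude:

$$
\Gamma_\pi(t)=m^2\Big\{1+\frac{m^2(1-\bar l_3)+2t(\bar l_4-1)}{32\pi^2F_\pi^2}+\frac{2t-m^2}{2F_\pi^2}\bar J\Big\}, \tag{24}
$$

$$
F_\pi^2\,(d_0+d_1t+d_2\omega^2)=-4c_1m^2+c_3(2m^2-t)+2c_2\omega^2. \tag{25}
$$

To expand the triangle, set $z=v/(1+v)$, $\mu=m/M$ and $\Delta=\mu^2-y\bar yt/M^2$. The $z$ integral in Eq. (3) becomes

$$
\int_0^\infty\frac{2v\,dv}{(1+v)^2(v^2+\mu^2v+\Delta)}.
$$

Its nonanalytic terms follow by expanding the integrand for $v\sim\mu$. Up to terms linear in $\mu^2$ and $t$, and terms of order $\mu^4$,

$$
\begin{aligned}
\sum_a\mathcal T_a=-\frac{3g^2M}{32\pi^2F_\pi^2}\int_0^1dy\,\Big\{&\pi\Big(2\Delta^{1/2}-\frac{\mu^2}{2\Delta^{1/2}}\Big)+(3\Delta-2\mu^2)\ln\Delta+\frac{\mu^4}{2\Delta}\\
&+\pi\Big(-4\Delta^{3/2}+\frac92\mu^2\Delta^{1/2}-\frac{3\mu^4}{4\Delta^{1/2}}-\frac{\mu^6}{16\Delta^{3/2}}\Big)\Big\}.
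\end{aligned}\tag{26}
$$

The two terms proportional to $\pi$ integrate to $\frac32\pi\mu$ and $-\frac5{16}\pi\mu^3$ at $t=0$. At $t=2m^2$ they integrate to $\pi\mu$ and $\frac38\pi\mu^3$. Their $t$ derivatives at $t=0$ follow from $\partial_t\to-\partial_\Delta/6M^2$.

Collecting the fifth-order terms at $\theta=\pi/4$ and near $\theta=0$, we obtain

$$
\begin{aligned}
\Delta\sigma^{(5)}={}&\frac{m^5}{8192\pi^3F_\pi^4}\Big\{12g^2(3\pi-3-\bar l_3-8\bar l_4)-3\sqrt2\,\pi^2\\
&\qquad+g^4\big[2\sqrt2\,\pi(3\pi-8)+32\pi-256\big]\Big\}-\frac{33g^2m^5}{512\pi F_\pi^2M^2},
\end{aligned}\tag{27}
$$

$$
\sigma'^{(5)}(0)=\frac{m^3}{8192\pi^3F_\pi^4}\Big\{g^2(83-5\bar l_3-72\bar l_4)-8\pi-\frac{160}3g^4\Big\}-\frac{105g^2m^3}{2048\pi F_\pi^2M^2}. \tag{28}
$$

These add to the third-order terms $3g^2m^3/(64\pi F_\pi^2)$ and $5g^2m/(256\pi F_\pi^2)$, written with physical parameters. The chiral logarithms of Eqs. (27) and (28) are contained in $\bar l_i=\ln(\Lambda_i^2/m^2)$.

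**Checks.** Above threshold, let $r=\sqrt{t-4m^2}$ and $\ell=\ln[(\sqrt t+r)/2m]$. Then ${\rm Im}\,\Lambda=\pi/(2\sqrt t)$ for $\nu<r/2$, and Eq. (16) gives

$$
\begin{aligned}
{\rm Im}\,\mathcal R=\frac{3m^2}{\pi^2(8F_\pi)^4}\bigg\{&\frac{4m^2\ell}{\sqrt t}\big[g^4(10m^2-4t)-m^2\big]\\
&+r\Big[\Big(\frac12-g^4\Big)(t-2m^2)+\frac{8g^4m^2(\sqrt t-2m)(5\sqrt t+8m)}{3(t+2m\sqrt t)}\Big]\bigg\}.
\end{aligned}\tag{29}
$$

This coincides with the $g^0$ and $g^4$ terms of Eq. (11) of Ref. [13], which was obtained from unitarity and the one-loop $\pi N$ amplitude. The product $\Gamma_\pi\mathcal T$ reproduces the $g^2$ terms in Eqs. (11) and (14) of that paper. Our Eq. (4) reproduces its Eq. (9).

At $t=0$, the term $-\frac5{16}\pi\mu^3$ in Eq. (26) is the mass derivative of the fifth-order nucleon mass found by McGovern and Birse [10].

**Comparison with earlier results.** The contact term $e_l$ cancels in $\delta\equiv\Delta\sigma-2m^2\sigma'(0)$. Equations (4) and (24)–(28) give

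$$
\begin{aligned}
\delta={}&\frac{g^2m^3}{128\pi F_\pi^2}+\frac{3m^4}{32\pi^2F_\pi^2}\Big[c_1\Big(2\pi-\frac{20}3\Big)+c_2\Big(\frac49-\frac\pi6\Big)-\frac23c_3-\frac{g^2}M\Big(\frac43-\frac\pi4\Big)\Big]\\
&+\Delta\sigma^{(5)}-2m^2\sigma'^{(5)}(0)+O(m^6).
\end{aligned}\tag{30}
$$

For Table II we use the inputs of Ref. [13]: $m=139.57$ MeV, $M=938.27$ MeV, $F_\pi=92.4$ MeV, $g=1.3$, $(c_1,c_2,c_3)=(-1.4,\,3.2,\,-6.0)\ {\rm GeV}^{-1}$ and $\bar l_3=3$. We add $\bar l_4=4.4$ [19]. Nothing is fitted.

**Table II.** Contributions of successive orders, compared with earlier results. For Refs. [2,3] the slope is $\sigma(0)\langle r^2\rangle/6$.

| | $\sigma'(0)$ [GeV$^{-1}$] | $\Delta\sigma$ [MeV] | $\delta$ [MeV] |
|---|---|---|---|
| $O(p^3)$ | $0.172$ | $8.03$ | $1.34$ |
| $O(p^4)$ | contains $e_l$ | contains $e_l$ | $1.39$ |
| $O(p^5)$, this work | $-0.098$ | $-3.37$ | $0.44$ |
| Sum | | | $3.2$ |
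| Dispersive [2] | $0.31$ | $15.2$ | $3.2$ |
| Dispersive [4,5] | $0.27(1)$ | $13.9(3)$ | $3.4$ |
| NJL soliton [3] | $0.26$ | $18.18$ | $8.0$ |

The fifth-order slope is more than half the size of the leading term. It should therefore be kept in extrapolations of the scalar radius in the pion mass.

In $\delta$, the two-loop term raises the one-loop value from $2.7$ to $3.2$ MeV, close to both dispersive values. The omitted sixth order includes a $t^2$ counterterm, so agreement to a few tenths of an MeV may be partly accidental. The soliton value, however, is larger by a factor of 2.5. Its radius and its $\Delta\sigma$ are each near the empirical values, but together they imply far more curvature than the chiral expansion gives.

## IV. Summary and Conclusion

We have derived the $t$ dependence of the light and strange scalar form factors through leading two-loop order, Eq. (15). The result is model independent, holds for unequal meson masses, and needs no contact term beyond those of $O(p^4)$. It gives the radii in terms of elliptic integrals and the term linear in $m_\pi$ in the strange slope. For two flavors it gives closed forms for the fifth-order terms of $\Delta\sigma$ and $\sigma'(0)$.

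The calculation does not predict $\sigma_q(0)$, and hence not the strangeness fraction at $t=0$. At the physical point the dispersive determinations remain the more precise ones, and the expansion of the strange slope shows no sign of convergence at the physical kaon mass. The advance is the explicit dependence on $t$ and on the quark masses at one order higher than was previously known.
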